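# Oblivious single-sink buy-at-bulk by a telescoping sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goel and Post proved that one can find, in polynomial time, a distribution over $1+\lceil\log_2 D\rceil$ trees whose expected cost is within a constant factor of optimal for every concave cost function. Here $D$ is the total demand. We give a short, self-contained proof. Pushing flow around cycles blends a flow of small linear cost and a flow of short support into a flow with both properties. A telescoping sum of such blends is good for all cost functions at once. The proof also improves the oblivious ratio from $16.95\lambda$ to $15\lambda$, where $\lambda$ is the approximation ratio for rent-or-buy.

## 1. Introduction

Let $G=(V,E)$ be a connected undirected graph with rational edge lengths $l_e>0$. (Edges of length zero can be contracted.) There is a root $r$, and each vertex $v\ne r$ has an integer demand $d_v\ge0$, written in binary. The total demand is $D\ge1$.

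A *routing tree* $T$ is a subtree containing $r$ and every vertex of positive demand. Sending all demands to $r$ along $T$ gives a flow $x_T$. Let $\mathcal F$ be the set of concave nondecreasing functions $f$ on $[0,\infty)$ with $f(0)=0$. Put
$$f(T)=\sum_e l_e\,f(|x_T(e)|),\qquad \mathrm{OPT}_f=\min_T f(T).$$
The special case $A_M(s)=\min(s,M)$ is the *rent-or-buy* problem, and we write $\mathrm{OPT}_M$ for its optimum. Let
$$\mathcal M=\{1,2,4,\dots,2^{\lceil\log_2D\rceil}\}.$$

**Theorem.** *Given a $\lambda$-approximate rent-or-buy solution for each $M\in\mathcal M$, a deterministic polynomial-time algorithm finds an explicit distribution over at most $1+\lceil\log_2D\rceil$ routing trees such that*
$$\mathbb E\,f(T)\le15\lambda\,\mathrm{OPT}_f\qquad\text{for every }f\in\mathcal F.$$

Rent-or-buy has well-known constant-factor approximations, so this gives the main theorem of Goel and Post [GP09], including its polynomial running time and its bound on the number of trees. The appendix proves the standard sampling bound that gives $\lambda=5$. The only outside fact the proof needs is that a basic optimal solution of an explicit linear program can be found in polynomial time.

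### Previous results

Goel and Estrin [GE03] obtained the ratio $O(\log D)$. The first constant, in [GP09], uses the ellipsoid method, a new analysis of the Guha–Meyerson–Munagala buy-at-bulk algorithm, and a three-stage regularization of the cost function.

The simplest previous proof that I know, which also has the best previous constants, is in Goel and Post's sequel [GP12]. It proves the stronger statement that a single tree has ratio $(1+\varepsilon)(8+4\sqrt5)\lambda$. It selects rent-or-buy trees whose rent costs grow and whose buy costs shrink geometrically. It then joins their bought parts layer by layer, applying the light approximate shortest-path tree theorem of Khuller, Raghavachari and Young [KRY95] in successively contracted graphs. The analysis consists of two inductions running in opposite directions. One of them controls an error that compounds, because each layer displaces the demand that the next must carry.

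### What is new

The new argument is Lemmas 1 and 2. It replaces the layered construction, the theorem of [KRY95] and both inductions by one cycle-pushing lemma and one sum. Each summand is computed from at most two input solutions, independently of the other summands. No error compounds, and the cost analysis is the triangle inequality. The result is a flow, which Section 4 splits into trees by routine steps. I do not reprove the single-tree theorem of [GP12].

The oblivious ratios also improve:

| Rent-or-buy solutions used | [GP12] | This paper |
|---|---|---|
| Optimal, $\lambda=1$ (existence) | 16.95 | 15 |
| Deterministic polynomial time, $\lambda=3.28$ [EGRS10, WZ07] | 55.58 | 49.2 |
| Randomized polynomial time, $\lambda=2.8$ ([EGRS10]; see [GP12]) | 47.45, refined to 47.07 | $42+\varepsilon$ |

Several ingredients are borrowed. The reduction to the functions $A_M$ is from [GE03]. Geometric pruning of rent-or-buy solutions is from [GP12], and the use of a basic solution to bound the support is from [GP09]. Rounding a circulation along cycles is standard (see [KP15]), as is gathering demand into equal bundles along a cheap tree [HRS04, GKPR07]. Telescoping the differences of near-optimal decompositions is the device behind the fundamental lemma of real interpolation [BL76, §3.3].

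## 2. Blending two flows

Orient the edges arbitrarily. A *flow* is any vector $x\in\mathbb R^E$, where a negative entry means flow against the orientation. Its *boundary* $\partial x\in\mathbb R^V$ records the net outflow at each vertex. Put $d_r=-D$, so that $x$ routes the demands exactly when $\partial x=d$. Define
$$f(x)=\sum_e l_ef(|x_e|),\qquad \|x\|_1=\sum_e l_e|x_e|,\qquad \|x\|_0=\sum_{e:\,x_e\ne0}l_e .$$
Both $\|\cdot\|_1$ and $\|\cdot\|_0$ satisfy the triangle inequality and are unchanged by negation.

**Lemma 1.** *If $\partial u=\partial h$, then one can find in polynomial time a flow $t$ with the same boundary such that*
$$\|t\|_1\le2\|u\|_1\qquad\text{and}\qquad\|t\|_0\le2\|h\|_0 .$$

*Proof.* If $u=0$ or $h=0$, take $t=0$. Otherwise let $H$ be the support of $h$, and put
$$m=\|u\|_1/\|h\|_0,\qquad \Phi(t)=\sum_{e\notin H}l_e|t_e|.$$
Start with $t=u$. Call an edge *settled* if $t_e-h_e$ is an integer multiple of $m$.

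Since $\partial(t-h)=0$, no vertex meets exactly one unsettled edge. So the unsettled edges, if there are any, contain an undirected cycle. Change $t$ by pushing flow around this cycle until one of its edges becomes settled. This preserves $\partial t$. An edge outside $H$ settles before its flow can change sign, so $\Phi$ is an affine function of the signed amount pushed. Choose the direction in which $\Phi$ does not increase.

After at most $|E|$ pushes, every edge is settled and $\Phi(t)\le\Phi(u)$. No value $t_e-h_e$ has crossed a multiple of $m$, so $|t_e-u_e|\le m$. Hence
$$\|t\|_1\le\Phi(u)+\sum_{e\in H}l_e(|u_e|+m)=\|u\|_1+m\|h\|_0=2\|u\|_1 .$$
Outside $H$, every nonzero $t_e$ has $|t_e|\ge m$. Hence
$$\|t\|_0\le\|h\|_0+\Phi(t)/m\le\|h\|_0+\|u\|_1/m=2\|h\|_0 .\qquad\blacksquare$$

## 3. The telescoping sum

For any flows $u,h$ and any $M>0$, an edge-by-edge comparison gives
$$A_M(u+h)\le\|u\|_1+M\|h\|_0. \tag{1}$$
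A *plan* is a pair $(u,h)$ with $\partial(u+h)=d$. Think of $u$ as rented and $h$ as bought. The right side of (1) is the plan's *$M$-price*.

A routing tree $T$ gives a plan of $M$-price exactly $A_M(T)$: put the entries of $x_T$ of absolute value below $M$ into $u$, and the rest into $h$. In the Theorem, a $\lambda$-approximate solution may be any plan of $M$-price at most $\lambda\,\mathrm{OPT}_M$.

**Lemma 2.** *Given a finite nonempty list of plans, one can find in polynomial time a flow $z$ with $\partial z=d$ such that*
$$A_M(z)\le12\,(\|u\|_1+M\|h\|_0)$$
*for every listed plan $(u,h)$ and every $M>0$.*

*Proof.* Label each plan by the pair $(R,B)$ obtained by rounding $\|u\|_1$ and $\|h\|_0$ up to the set $\{0\}\cup\{2^a:a\in\mathbb Z\}$. Keep one plan for each coordinatewise minimal label. Number the kept plans $(u_0,h_0),\dots,(u_k,h_k)$ so that $R_0<\dots<R_k$, and therefore $B_0>\dots>B_k$. Because of the rounding,
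$$R_{i-1}\le R_i/2,\qquad B_i\le B_{i-1}/2\qquad(1\le i\le k).$$

All plans route the same demands, so $u_i-u_{i-1}$ and $h_{i-1}-h_i$ have the same boundary. For $1\le i\le k$, Lemma 1 gives a flow $t_i$ with that boundary and
$$\|t_i\|_1\le2(R_{i-1}+R_i)\le3R_i,\qquad \|t_i\|_0\le2(B_{i-1}+B_i)\le3B_{i-1}.$$
Set
$$\boxed{\,z=u_0+t_1+\dots+t_k+h_k\,.}$$
The boundaries telescope to $\partial z=\partial u_k+\partial h_k=d$.

Now take any listed plan $(u,h)$. Its label is at least some minimal label, so there is a $j$ with $R_j\le2\|u\|_1$ and $B_j\le2\|h\|_0$. Cut the sum at position $j$ and apply (1):
$$\begin{aligned}
A_M(z)&\le\|u_0+t_1+\dots+t_j\|_1+M\,\|t_{j+1}+\dots+t_k+h_k\|_0\\
&\le3(R_0+\dots+R_j)+3M(B_j+\dots+B_k)\\
&\le6R_j+6MB_j\\
&\le12\,(\|u\|_1+M\|h\|_0).\qquad\blacksquare
\end{aligned}$$

## 4. Proof of the Theorem

Applying Lemma 2 to the given solutions yields a flow $z$ with $\partial z=d$ and
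$$A_M(z)\le12\lambda\,\mathrm{OPT}_M\qquad(M\in\mathcal M).$$
Three routine steps remain.

**Splitting the flow into trees.** Reorient the edges so that $z\ge0$. Maintain a flow $y\ge0$ and a number $\theta\ge0$ with $\partial y=\theta d$, starting from $y=z$ and $\theta=1$.

While $\theta>0$, every vertex of positive demand has a directed path to $r$ in the support of $y$. Otherwise the set of vertices it reaches would have positive net outflow, with no flow leaving it. Choose a routing tree $T$ directed towards $r$ within this support. Subtract $p_Tx_T$ from $y$ and $p_T$ from $\theta$, with $p_T$ as large as possible subject to $y\ge0$ and $\theta\ge0$.

Each round makes $\theta$ or a further entry of $y$ zero. So after at most $|E|$ rounds we have $\sum_Tp_T=1$ and $0\le\sum_Tp_Tx_T\le z$. Since $A_M$ is concave and nondecreasing,
$$\sum_Tp_TA_M(T)\le A_M(z).$$

**Keeping few trees.** Over the trees just found, solve the linear program
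$$\max\ \sum_Tq_T\quad\text{subject to}\quad q\ge0,\qquad\sum_Tq_TA_M(T)\le A_M(z)\quad(M\in\mathcal M).$$
It is bounded because $A_M(T)>0$, and its value is at least $1$ because $p$ is feasible. A basic optimal solution has at most $|\mathcal M|=1+\lceil\log_2D\rceil$ nonzero entries. Scale it down to have sum $1$, and output this distribution. It satisfies
$$\mathbb E\,A_M(T)\le A_M(z)\le12\lambda\,\mathrm{OPT}_M\qquad(M\in\mathcal M). \tag{2}$$

All numbers in the algorithm have polynomial size. The flow values in Lemma 1 are integer combinations of $m$ and the input entries. Each round of tree splitting multiplies a common denominator by an integer that is at most $D$.

**Passing to all $f\in\mathcal F$.** Let $g$ interpolate $f$ linearly between the points of $\{0\}\cup\mathcal M$, and be constant after the last one. Then $g\le f$ and $g=\sum_{M\in\mathcal M}\alpha_MA_M$, where $\alpha_M\ge0$ is the drop in the slope of $g$ at $M$.

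We claim that $g(s)\ge\frac45f(s)$ for all integers $0\le s\le D$. For $s\le1$ we have $g(s)=f(s)$. Otherwise write $s=\mu M$ with $1\le\mu\le2$ and $M,2M\in\mathcal M$. Since $f(M)\ge f(s)/\mu$ and $f(2M)\ge f(s)$,
$$g(s)=(2-\mu)f(M)+(\mu-1)f(2M)\ge\Big(\mu+\frac2\mu-2\Big)f(s)\ge(2\sqrt2-2)f(s)\ge\tfrac45f(s).$$

The edge loads of a routing tree are integers in $[0,D]$. Let $T^*$ be optimal for $f$. By (2) and $\mathrm{OPT}_M\le A_M(T^*)$,
$$\mathbb E\,f(T)\le\tfrac54\sum_M\alpha_M\,\mathbb E\,A_M(T)\le15\lambda\sum_M\alpha_MA_M(T^*)=15\lambda\,g(T^*)\le15\lambda\,\mathrm{OPT}_f.\qquad\blacksquare$$

**Remark.** Lemmas 1 and 2 never use the root. They hold unchanged for a single commodity with any number of sources and sinks.

## Appendix: rent-or-buy solutions

This is the sample-and-augment algorithm of Gupta, Kumar and Roughgarden (see [GKPR07]). It is not new. Both [GP09] and [GP12] use a rent-or-buy approximation as a black box, and I include one only to make the proof self-contained.

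**Lemma 3.** *For each $M\in\mathcal M$, one can sample in polynomial time a plan of expected $M$-price at most $4\,\mathrm{OPT}_M$.*

*Proof.* Let $S$ contain $r$, and contain each $v\ne r$ independently with probability $\pi_v=\min(1,d_v/M)$. Take a minimum spanning tree of $S$ in the shortest-path metric, and let $L$ be its length. Let $u$ send each demand along a shortest path to a nearest vertex of $S$. Let $h$ send it on to $r$ along the spanning tree, whose edges are realized as shortest paths in $G$. Then $(u,h)$ is a plan and $\|h\|_0\le L$.

Let $T^*$ be optimal for $A_M$. By the union bound, an edge $e$ of $T^*$ separates some vertex of $S$ from $r$ in $T^*$ with probability at most $\min(1,|x_{T^*}(e)|/M)$. So the subtree of $T^*$ spanning $S$ has expected length at most $\mathrm{OPT}_M/M$. Walking around this subtree and shortcutting shows that $L$ is at most twice its length. Thus $M\,\mathbb EL\le2\,\mathrm{OPT}_M$.

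For $v\ne r$, let $\delta_v$ be the distance from $v$ to $S\setminus\{v\}$. This is independent of the event $v\in S$. If $v\in S$, then $\delta_v$ is at most the length of the edge from $v$ to its parent in the spanning tree rooted at $r$. Since $d_v(1-\pi_v)\le M\pi_v$,
$$\mathbb E\|u\|_1\le\sum_{v\ne r}d_v(1-\pi_v)\,\mathbb E\delta_v\le M\sum_{v\ne r}\pi_v\,\mathbb E\delta_v=M\,\mathbb E\sum_{v\in S\setminus\{r\}}\delta_v\le M\,\mathbb EL .$$
The expected $M$-price is therefore at most $2M\,\mathbb EL\le4\,\mathrm{OPT}_M$. $\blacksquare$

For each $M\in\mathcal M$, keep the cheapest of $N$ independent samples. By Markov's inequality, all the kept plans are $5$-approximate except with probability at most $|\mathcal M|(4/5)^N$. The Theorem then gives ratio $75$. Using the deterministic $3.28$-approximation [EGRS10, WZ07] instead makes the whole construction deterministic, with ratio $49.2$.
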